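\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}

\title{How Many Tests Does It Take to Find Cospherical Points?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Omega(n^{d+1})$ insphere queries are needed to decide whether some $d+2$ of $n$ points in $\R^d$ lie on a common sphere or hyperplane. Erickson and Seidel announced this bound in 1993 and withdrew the proof in 1997. Our bound is optimal, and it holds even when a query may evaluate the sign of an arbitrary polynomial in $d+2$ of the points. It extends to every linear system of hypersurfaces that contains the hyperplanes. For instance, detecting ten points on a quadric surface takes $\Theta(n^9)$ queries. The proof places all the points close to one generic hypersurface, where the only query that matters is the interpolation determinant and where that determinant is nearly linear. The same method shows that $\Omega(n^{3/2})$ queries are needed to decide whether a convex hull in $\R^4$ is simplicial, improving the bound $\Omega(n\log n)$, with a polynomial improvement in every higher even dimension.
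\end{abstract}

\section{Introduction}\label{s:intro}

In 1993, Erickson and Seidel \cite{ES} studied how much work is needed to check the general position assumptions made throughout computational geometry. A \emph{sidedness query} returns the orientation of $d+1$ points in $\R^d$. An \emph{insphere query} returns the sign of the determinant that vanishes when $d+2$ points lie on a common sphere or hyperplane. They announced that detecting a degenerate tuple among $n$ points requires $\Omega(n^d)$ queries in the first case and $\Omega(n^{d+1})$ in the second. In this paper we prove the second bound for every $d\geq 2$.

Their argument first treats a restricted problem in which some degeneracies are ignored (for spheres, the tuples lying on a hyperplane), and then perturbs the points into general position. The perturbation step is invalid and was withdrawn in an erratum \cite{ESerr}. Erickson \cite{Ethesis,Ehull} found new proofs for hyperplanes in all dimensions and for circles in the plane. To our knowledge, the unrestricted bound for spheres has remained open for every $d\geq 3$.

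It costs nothing to treat more general hypersurfaces. Fix $d\geq 2$ and a real vector space $V$ of polynomials on $\R^d$ that contains the affine functions and has finite dimension $k$. Given a basis $f_1,\ldots,f_k$ of $V$, put
$$\Delta(x_1,\ldots,x_k)=\det\begin{bmatrix} f_1(x_1)&\cdots&f_1(x_k)\\ \vdots&&\vdots\\ f_k(x_1)&\cdots&f_k(x_k)\end{bmatrix}.$$
A $k$-tuple of points is \emph{degenerate} if $\Delta$ vanishes on it, that is, if some nonzero member of $V$ vanishes at all $k$ points. Hyperplanes have $k=d+1$. Spheres have $k=d+2$, with $V$ spanned by $|x|^2$ and the affine functions. Hypersurfaces of degree $e$ have $k=\binom{d+e}{e}$.

An input is a list $P=(p_1,\ldots,p_n)$ of points in $\R^d$. For a $k$-subset $\sigma$ of $[n]=\{1,\ldots,n\}$, write $P_\sigma$ for the corresponding tuple, listed by increasing index. The input is \emph{nondegenerate} if no $P_\sigma$ is degenerate. A \emph{query on $\sigma$} returns the sign of $g(P_\sigma)$, where $g$ is any real polynomial, of any degree. A \emph{$k$-point decision tree} is a finite ternary tree with a query at each internal node and an answer at each leaf. The tree and its polynomials may depend on $n$. Polynomials in fewer than $k$ points are included, so for spheres the tree may use insphere queries, sidedness queries, and comparisons of coordinates or distances. Implied constants depend only on $V$.

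\begin{thm}\label{thm:main}
Every $k$-point decision tree that decides whether $n$ points contain a degenerate $k$-tuple has depth $\Omega(n^{k-1})$. In particular, $\Omega(n^{d+1})$ queries on $d+2$ points are needed to detect $d+2$ cospherical points in $\R^d$, whether or not hyperplanes are counted as spheres.
\end{thm}

The exponent matches the running time of the arrangement algorithm of Edelsbrunner, O'Rourke, and Seidel \cite{EOS}, and it is attained by a tree that queries only $\Delta$ (Remark \ref{rmk:upper}). So detecting six points on a conic takes $\Theta(n^5)$ queries, and detecting ten points on a quadric surface takes $\Theta(n^9)$.

Often only the degeneracies on the boundary matter. Call a degenerate tuple \emph{supporting} if some nonzero member of $V$ vanishes on it and is nonnegative at all the input points.

\begin{thm}\label{thm:empty}
If $k$ is even, every $k$-point decision tree that detects supporting degenerate tuples has depth $\Omega(n^{k/2-1})$. If $d$ is even, $\Omega(n^{d/2})$ queries on $d+2$ points are needed to decide whether the Delaunay subdivision is degenerate, that is, whether some sphere passes through $d+2$ input points and encloses none.
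\end{thm}

For $k\geq 6$ this matches the time needed to compute a convex hull in $\R^{k-1}$ \cite{Ch}. The case of hyperplanes is due to Erickson \cite{Ehull}. He showed that $\Omega(n^{\lceil d/2\rceil-1}+n\log n)$ sidedness queries are needed to decide whether a convex hull in $\R^d$ is simplicial, and he also allowed certain further queries. His bound is tight in odd dimensions. We improve it in even dimensions.

\begin{thm}\label{thm:hull}
Let $d\geq 4$ be even. Every $(d+1)$-point decision tree that decides whether the convex hull of $n$ points in $\R^d$ is simplicial has depth $\Omega(n^{d/2-1+2/d})$.
\end{thm}

Here is an outline of the argument. As in \cite{ES}, we build a nondegenerate input with many \emph{collapsible} tuples, each of which can be made degenerate without changing the answer to a query on any other tuple. Erickson's repaired proofs slide points along a curve on which degeneracy means that the parameters sum to zero. We do not need such a curve in $\R^d$. We start with all $n$ points on a single hypersurface, so that every tuple is degenerate, and we move the $i$th point off it by a small amount proportional to a height $h_i$. If the starting position is generic, the sign of each query polynomial depends only on the sign of $\Delta$. Moreover, $\Delta$ is linear in the heights to first order. What remains is a problem about linear forms, and by crowding the points along a short arc we can make that problem independent of $V$. We solve it using the identity behind Erickson's ``weird moment curve'' \cite{Ehull}.

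For Theorem \ref{thm:hull} we start instead from a join of convex paths with a grid of extra points. This pattern is due to Nevo, Santos, and Wilson \cite{NSW}, who used it to construct $4$-polytopes with $\Theta(n^{3/2})$ nonsimplicial facets and geodesic $(2r-1)$-spheres with $\Omega(n^{r-1+1/r})$ such facets. Configurations of this kind have many unwanted degeneracies. Our task is to remove them while keeping the desired facets collapsible one at a time.

Section \ref{s:bg} sets up the linear problem. Section \ref{s:generic} turns each of its solutions into a lower bound, and Section \ref{s:constr} constructs the three solutions we need. The last section lists some open problems.

\section{Determinants and Heights}\label{s:bg}

\subsection{A basis adapted to a hypersurface}\label{ss:basis}

Choose $f\in V$ that is irreducible, has the largest degree occurring in $V$, and has a real zero at which $\nabla f\neq 0$. For spheres we take $f=|x|^2-1$, and for hyperplanes we take the last coordinate function. Such an $f$ always exists. Indeed, $V$ defines an embedding of $\mathbb{C}^d$ and $d\geq 2$, so a general member of $V$ is irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}. A general real member close to a coordinate function then has all three properties.

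Complete $f$ to a basis $f_1,\ldots,f_{k-1},f_k=f$. This changes $\Delta$ only by a nonzero constant. For spheres we take $f_1,\ldots,f_{k-1}$ to be affine. Put
$$\psi=(f_1,\ldots,f_{k-1}):\R^d\to\R^{k-1},\qquad F=f+\operatorname{span}(f_1,\ldots,f_{k-1}).$$
Replacing $f$ by another member of $F$ does not change $\Delta$. If $\psi(x_1),\ldots,\psi(x_{k-1})$ are independent, then a unique $f'\in F$ vanishes at $x_1,\ldots,x_{k-1}$, and expansion along the last row gives
\begin{equation}\label{eq:expand}
\Delta(x_1,\ldots,x_{k-1},x)=\det[\psi(x_1)\cdots\psi(x_{k-1})]\,f'(x).
\end{equation}

Let $Z$ be an open piece of the real hypersurface $f=0$, analytically isomorphic to $\R^{d-1}$, on which $\nabla f\neq 0$. For hyperplanes, let $Z$ be the whole hyperplane. A polynomial vanishing on $Z$ is divisible by $f$. If it lies in $V$, it is a scalar multiple of $f$ by our choice of degree. Hence $f_1,\ldots,f_{k-1}$ are linearly independent on $Z$.

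\subsection{Linear models}

Given vectors $v_1,\ldots,v_n\in\R^{k-1}$ and a $k$-subset $\sigma=\{i_1<\cdots<i_k\}$, define a linear form in the heights $h\in\R^n$ by
$$L_\sigma(h)=\det\begin{bmatrix} v_{i_1}&\cdots&v_{i_k}\\ h_{i_1}&\cdots&h_{i_k}\end{bmatrix}.$$

\begin{defn}[Model]\label{def:model}
A \emph{model} consists of vectors $v_1,\ldots,v_n\in\R^{k-1}$, a family $T$ of $k$-subsets of $[n]$, and height vectors $h$ and $h^\tau$ for $\tau\in T$, such that:
\begin{enumerate}
\item any $k-1$ of the $v_i$ are linearly independent;
\item $L_\sigma(h)\neq 0$ for every $k$-subset $\sigma$;
\item for each $\tau\in T$ we have $L_\tau(h)L_\tau(h^\tau)<0$, and $L_\sigma(h)L_\sigma(h^\tau)>0$ for all $\sigma\neq\tau$.
\end{enumerate}
A member $\tau$ of $T$ is \emph{exposed} if, for some $(k-1)$-subset $S\subset\tau$, the linear functional $\ell$ with $\ell(v_i)=h_i$ for $i\in S$ satisfies $h_j>\ell(v_j)$ for all $j\notin\tau$.
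\end{defn}

\begin{rmk}\label{rmk:stable}
These conditions, including exposure, survive a small perturbation of the $v_i$, an invertible linear map applied to all the $v_i$, and multiplication of $v_i$ and all its heights by a positive number.

They also survive the deletion of indices, if we discard the members of $T$ that contain a deleted index. Suppose a model has $n'$ vectors, where $n\leq n'=O(n)$. A random $n$-subset contains a given member of $T$ with probability $\binom{n}{k}/\binom{n'}{k}=\Omega(1)$. So we obtain a model with exactly $n$ vectors and a family of size $\Omega(|T|)$.
\end{rmk}

\section{The generic hypersurface}\label{s:generic}

In this section we turn a model into an input that defeats a given decision tree.

\subsection{Signs of polynomials near a degenerate tuple}

Let $\mathcal{D}\subset(\R^d)^k$ be the smooth hypersurface on which $\Delta=0$ and $\nabla\Delta\neq 0$. Say that a polynomial $g$ is \emph{tame} at $z\in\mathcal{D}$ if $g=\Delta^m u$ on a ball around $z$, for some integer $m\geq 0$ and some continuous function $u$ without zeros. On that ball the sign of $\Delta$ determines the sign of $g$.

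\begin{lem}\label{lem:tame}
A nonzero polynomial $g$ is tame on a dense open subset of $\mathcal{D}$.
\end{lem}

\begin{proof}
Openness is clear. Near any point of $\mathcal{D}$, choose analytic coordinates $(w,\Delta)$ and expand $g=\sum_{j\geq 0}g_j(w)\Delta^j$ on a small box. Since $g$ does not vanish on an open set, there is a least $m$ for which $g_m$ is not identically zero. The analytic function $g_m$ is nonzero on a dense set of values $w$, and $g$ is tame at the corresponding points of $\mathcal{D}$.
\end{proof}

\subsection{Moving off the hypersurface}

\begin{lem}[\bf The lifting construction]\label{lem:lift}
Suppose a model has vectors $v_i=\psi(y_i)$ with $y_1,\ldots,y_n\in Z$. For every finite set of queries there are inputs $P$ and $P^\tau$ for $\tau\in T$, arbitrarily close to $(y_1,\ldots,y_n)$, with the following properties.
\begin{enumerate}
\item[(a)] $P$ is nondegenerate, and $\tau$ indexes the only degenerate tuple of $P^\tau$.
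\item[(b)] Each of the given queries on a set $\sigma\neq\tau$ has the same answer on $P$ and on $P^\tau$.
\item[(c)] Some member of $F$ vanishes on the degenerate tuple of $P^\tau$. If $\tau$ is exposed, this member is positive at all the other points of $P^\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
We first move the hypersurface and the points into generic position. Let $X$ be a small open neighborhood of $(f,y)$ in the space
$$\{(f',y')\in F\times(\R^d)^n:\ f'(y'_1)=\cdots=f'(y'_n)=0\}.$$
We take $X$ so small that $\nabla f'(y_i')\neq 0$ throughout $X$, and that the model remains valid, with the same heights and exposed sets, when each $v_i$ is replaced by $\psi(y_i')$. By \eqref{eq:expand} and condition (1) of Definition \ref{def:model}, the rule $\pi_\sigma(f',y')=y'_\sigma$ defines a continuous map $X\to\mathcal{D}$ for each $k$-subset $\sigma$.

We claim that $\pi_\sigma$ is an open map. Let $(f',y')\in X$ and let $z\in\mathcal{D}$ be close to $y'_\sigma$. The unique $f''\in F$ vanishing at the first $k-1$ points of $z$ is close to $f'$, and by \eqref{eq:expand} it also vanishes at the last point of $z$. For $i\notin\sigma$, the implicit function theorem gives a zero of $f''$ close to $y_i'$. Thus $z$ has a preimage close to $(f',y')$, which proves the claim.

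The preimage under $\pi_\sigma$ of a dense open set is therefore dense and open. There are only finitely many queries, so Lemma \ref{lem:tame} provides a point $(f',y')\in X$ such that every nonzero query polynomial on $\sigma$ is tame at $y'_\sigma$, for all $\sigma$ at once. From now on we compute $L_\sigma$ with the vectors $\psi(y_i')$.

Choose $w_i\in\R^d$ with $\nabla f'(y_i')\cdot w_i=1$. For $b\in\R^n$ and $\varepsilon>0$, let $P(b)$ be the input with points $p_i=y_i'+\varepsilon b_iw_i$. Then $f'(p_i)=\varepsilon b_i+O(\varepsilon^2)$ and $\psi(p_i)=\psi(y_i')+O(\varepsilon)$. Computing $\Delta$ with $f'$ in the last row gives
\begin{equation}\label{eq:first}
\Delta(P(b)_\sigma)=\varepsilon L_\sigma(b)+O(\varepsilon^2),
\end{equation}
uniformly for $b$ in the union of the segments $[h,h^\tau]$.

If $\sigma\neq\tau$, the linear form $L_\sigma$ has the same nonzero sign at both ends of $[h,h^\tau]$, so it is bounded away from zero on this segment. For small $\varepsilon$, \eqref{eq:first} shows that $\Delta(P(b)_\sigma)$ has that sign along the whole segment, while $\Delta(P(b)_\tau)$ has opposite signs at the two ends. Put $P=P(h)$, and put $P^\tau=P(b)$ for a point $b$ of the segment at which $\Delta(P(b)_\tau)=0$. This gives (a). For small $\varepsilon$, all the tuples $P(b)_\sigma$ lie in the balls provided by tameness, and (b) follows.

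For (c), let $S\subset\tau$ have $k-1$ elements, chosen as in Definition \ref{def:model} if $\tau$ is exposed. Let $f''\in F$ vanish at the points of $P^\tau$ indexed by $S$. By \eqref{eq:expand} it vanishes at all the points indexed by $\tau$. For $j\notin\tau$, equations \eqref{eq:expand} and \eqref{eq:first} show that its value at the $j$th point has the sign of
$$\det\begin{bmatrix}(v_i)_{i\in S}&v_j\\ (h_i)_{i\in S}&h_j\end{bmatrix}\Big/\det\big[(v_i)_{i\in S}\big]=h_j-\ell(v_j).$$
This is positive when $\tau$ is exposed.
\end{proof}

\begin{lem}\label{lem:adv}
Let a model be given as in Lemma \ref{lem:lift}, and apply that lemma to the queries of a $k$-point decision tree. If the answer of the tree on each $P^\tau$ differs from its answer on $P$, then the tree has depth at least $|T|$.
\end{lem}

\begin{proof}
If the path followed by $P$ contains no query on $\tau$, then $P^\tau$ follows the same path, by (b). So this path contains a query on every $\tau\in T$.
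\end{proof}

\section{Geometric Constructions}\label{s:constr}

It remains to find models with large families $T$ whose vectors lie on $\psi(Z)$.

\subsection{Reducing to the moment curve}

Write $\mu(s)=(1,s,\ldots,s^{k-2})\in\R^{k-1}$.

\begin{lem}\label{lem:moment}
A model with vectors $\mu(s_1),\ldots,\mu(s_n)$ gives a model with vectors on $\psi(Z)$ and the same family $T$. Exposed members of $T$ remain exposed.
\end{lem}

\begin{proof}
Since $f_1,\ldots,f_{k-1}$ are independent on $Z$, there are $k-1$ points of $Z$ with independent images under $\psi$. Identify $Z$ with $\R^{d-1}$ and pass a polynomial curve through these points. We obtain an analytic map $\gamma:\R\to Z$ for which the components of $\psi\circ\gamma$ are linearly independent analytic functions. Their Wronskian is then nonzero somewhere, say at $0$. Hence there is an invertible matrix $A$ with
$$A\psi(\gamma(s))=\mu(s)+O(s^{k-1}).$$
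Put $y_i=\gamma(\delta s_i)$. Then
$$\operatorname{diag}(1,\delta^{-1},\ldots,\delta^{-(k-2)})\,A\,\psi(y_i)=\mu(s_i)+O(\delta).$$
For small $\delta>0$ the lemma follows from Remark \ref{rmk:stable}.
\end{proof}

The heights $s^k$ in the next proof are those of Erickson's weird moment curve \cite{Ehull}. Unlike him, we must collapse each tuple while keeping the parameters $s_i$ fixed.

\begin{lem}\label{lem:zerosum}
Let $s_1<\cdots<s_n$, and let $T$ be the family of $k$-subsets $\tau$ with $\sum_{i\in\tau}s_i=0$. List each member of $T$ in increasing order, and suppose that no index occurs in an odd position of one member and an even position of another. Then there is a model with vectors $\mu(s_i)$ and family $T$. In this model, $\tau\in T$ is exposed whenever $\prod_{i\in\tau}(s_j-s_i)>0$ for all $j\notin\tau$.
\end{lem}

\begin{proof}
Condition (1) holds by the Vandermonde formula. By Cramer's rule, $L_\sigma(b)$ is a positive multiple of
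$$D_\sigma(b)=\sum_{i\in\sigma}\frac{b_i}{\prod_{j\in\sigma\setminus\{i\}}(s_i-s_j)},$$
the coefficient of $s^{k-1}$ in the polynomial of degree less than $k$ that takes the value $b_i$ at $s_i$ for $i\in\sigma$. For the heights $h_i^0=s_i^k$, that polynomial is $s^k-\prod_{i\in\sigma}(s-s_i)$. So $D_\sigma(h^0)=\sum_{i\in\sigma}s_i$, which vanishes exactly when $\sigma\in T$.

If $i$ is the $a$th element of $\sigma$, the coefficient of $b_i$ in $D_\sigma$ has sign $(-1)^{k-a}$. By hypothesis there is a vector $u\in\{\pm1\}^n$ such that this sign is $u_i$ whenever $i\in\sigma\in T$. Thus $D_\sigma(u)>0$ for all $\sigma\in T$.

For $\tau\in T$, let $u^\tau$ agree with $u$ outside $\tau$ and with $-\eta u$ on $\tau$, where $\eta>0$. Then $D_\tau(u^\tau)<0$. Every other $\sigma\in T$ contains an index outside $\tau$, so $D_\sigma(u^\tau)>0$ if $\eta$ is small. Put
$$h=h^0+\rho u,\qquad h^\tau=h^0+\rho u^\tau,$$
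with $\rho>0$ so small that for $\sigma\notin T$ the form $D_\sigma$ has the same sign at all these vectors as at $h^0$. Conditions (2) and (3) now hold.

Finally, for $\tau\in T$ the polynomial $s^k-\prod_{i\in\tau}(s-s_i)$ has degree at most $k-2$, so it equals $\ell(\mu(s))$ for a linear functional $\ell$. We have $h_j^0-\ell(\mu(s_j))=\prod_{i\in\tau}(s_j-s_i)$ for every $j$. The claim about exposure follows by continuity when $\rho$ is small.
\end{proof}

\subsection{Spheres and other hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\lceil n/k\rceil$. Some integer $J$ is the sum of at least $m^{k-1}/k$ of the tuples $(t_1,\ldots,t_k)\in[m]^k$. Choose real numbers $A_1<\cdots<A_k$ with consecutive gaps larger than $m$ and with sum $-J$, such that $1,A_1,\ldots,A_{k-1}$ are linearly independent over $\mathbb{Q}$. Let the $s_i$ be the $km$ numbers $A_a+t$ with $a\in[k]$ and $t\in[m]$. They form $k$ blocks lying in disjoint intervals.

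A $k$-subset with $n_a$ elements in the $a$th block has its sum in $\sum_{a<k}(n_a-n_k)A_a+\mathbb{Z}$. If this sum is zero, then all the $n_a$ are equal, and so they all equal $1$. An element of the $a$th block therefore occupies the $a$th position in every zero-sum subset containing it. There are at least $m^{k-1}/k$ zero-sum subsets.

Lemmas \ref{lem:zerosum} and \ref{lem:moment} and Remark \ref{rmk:stable} now give a model with $n$ vectors on $\psi(Z)$ and $|T|=\Omega(n^{k-1})$. By Lemma \ref{lem:lift}(a), a correct tree distinguishes $P$ from every $P^\tau$, so Lemma \ref{lem:adv} applies. For spheres, each member of $F$ is $|x|^2$ plus an affine function. By Lemma \ref{lem:lift}(c), the degenerate tuple of $P^\tau$ then lies on a sphere of finite radius, and the bound holds under either convention.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:empty}]
Write $k=2r$, so that $r\geq2$. For each integer $t$ with $|t|\leq n$ choose $\xi_t\in(0,1/2)$, in such a way that these numbers and $1$ are linearly independent over $\mathbb{Q}$. Let the $s_i$ be the numbers $t-\xi_t$ and $t+\xi_t$. They form disjoint pairs of consecutive elements.

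A $k$-subset has sum zero exactly when it is a union of $r$ pairs whose midpoints sum to zero. There are $\Omega(n^{r-1})$ such subsets: choose $r-1$ distinct midpoints in $[1,n/r]$ and solve for the last. In each of them, the smaller element of every pair has odd position and the larger has even position. Also $\prod_{i\in\tau}(s_j-s_i)>0$ for $j\notin\tau$, because the two factors coming from a pair have the same sign.

As before, we get a model with $n$ vectors on $\psi(Z)$ and $|T|=\Omega(n^{r-1})$, and now every member of $T$ is exposed. By Lemma \ref{lem:lift}(c), each $P^\tau$ has a supporting degenerate tuple. For spheres, all the other points of $P^\tau$ lie strictly outside the sphere through that tuple. Since $P$ is nondegenerate, Lemma \ref{lem:adv} gives both statements.
\end{proof}

\begin{rmk}\label{rmk:upper}
\upshape A standard argument shows that Theorem \ref{thm:main} is sharp for trees that query only $\Delta$. The tree stops whenever it sees a zero. For each $(k-2)$-subset $S$, fix an index $q\notin S$ and query $\Delta(P_S,p_q,p_j)$ for all remaining $j$. Suppose none of these vanishes. Working modulo the span of the columns indexed by $S$, we find real numbers $a_{S,j}$ with
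$$a_{S,i}-a_{S,j}=\frac{\Delta(P_S,p_i,p_j)}{\Delta(P_S,p_q,p_i)\,\Delta(P_S,p_q,p_j)}.$$
One query compares two entries of the list $(a_{S,j})_j$, and the input is nondegenerate exactly when no list has a repeated entry.

Fredman \cite{F} showed that $K$ items whose order is known to be one of $\Gamma$ possibilities can be sorted with $\log_2\Gamma+2K$ comparisons. Apply this to all the lists, placed one after another, so that $K=O(n^{k-1})$. For nondegenerate inputs the order is determined by the signs of $\binom nk$ polynomials of bounded degree in $dn$ variables. Warren's bound \cite{W} therefore gives $\Gamma=2^{O(n\log n)}$. Run Fredman's tree and then compare adjacent entries in each proposed list. All these comparisons confirm a strict order if and only if the input is nondegenerate. The total depth is $O(n^{k-1})$.
\end{rmk}

\subsection{Convex hulls in even dimensions}

Now let $d=2r\geq4$ and let $V$ be the space of affine functions, so that $k=2r+1$. Put $N=\lceil n^{1/r}\rceil$ and $M=\lceil n^{1-1/r}\rceil$. Choose an integer $J\leq rM$ that is the sum of at least $M^{r-1}/r$ tuples in $[M]^r$. Fix $\kappa>0$ with $rM\kappa<1/4$, and put
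$$t_{a,j}=a+\sqrt{j\kappa}\in(a,a+\tfrac12)\qquad(a\in[N],\ j\in[M]).$$
Choose $0<\eta<\sqrt\kappa$ so small that the intervals $[t_{a,j}-\eta,t_{a,j}+\eta]$ are disjoint.

Let $e_1,e_1',\ldots,e_r,e_r'$ be a basis of $\R^{2r}$. We use indices $x$ of two kinds, each with a vector $v_x$ and a provisional height $h^*_x$.
\begin{enumerate}
\item For $(i,a,j)\in[r]\times[N]\times[M]$, the \emph{pair} $(i,a,j)$ consists of two indices $x$ \emph{on line $i$}, with
$$s_x=t_{a,j}\pm\eta,\qquad v_x=e_i+s_xe_i',\qquad h_x^*=s_x^2-\eta^2.$$
\item For $\alpha=(a_1,\ldots,a_r)\in[N]^r$, the \emph{center} $\alpha$ has
$$v_\alpha=\sum_i(e_i+a_ie_i'),\qquad h_\alpha^*=\sum_ia_i^2-J\kappa.$$
\end{enumerate}
The number of indices is $2rNM+N^r$, which is at least $n$ and is $O(n)$. Let $T$ consist of the sets formed by a center $(a_1,\ldots,a_r)$ and pairs $(1,a_1,j_1),\ldots,(r,a_r,j_r)$ with $\sum_i j_i=J$. Then
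\begin{equation}\label{eq:count}
|T|\geq N^rM^{r-1}/r\geq n^{r-1+1/r}/r.
\end{equation}

For a height vector $b$, let $\lambda^b_{i,a,j}$ be the affine function on $\R$ taking the value $b_x$ at $s_x$ for both indices $x$ of the pair $(i,a,j)$. For $b=h^*$ it is $s^2-(s-t_{a,j})^2$, whose value at $a$ is $a^2-j\kappa$.

We check the exposure inequalities at $h^*$. Given $\tau\in T$, let $S$ be the union of its pairs. The vectors indexed by $S$ form a basis, and the interpolating functional satisfies $\ell(e_i+se_i')=s^2-(s-t_{a_i,j_i})^2$. For any other index $x$ on line $i$, and any other center $\alpha'=(a_1',\ldots,a_r')$, we have
\begin{equation}\label{eq:exposed}
h_x^*-\ell(v_x)=(s_x-t_{a_i,j_i})^2-\eta^2>0,\qquad
h^*_{\alpha'}-\ell(v_{\alpha'})=\sum_i(a_i'-t_{a_i,j_i})^2-J\kappa>0.
\end{equation}
The second inequality holds because one of the squares exceeds $1/4$.

These data are far from being a model, since many small sets of vectors are dependent. For a $k$-subset $\sigma$, let $R_\sigma$ be the space of relations on $\sigma$, that is, vectors $\nu$ supported on $\sigma$ with $\sum_x\nu_xv_x=0$. Let $H$ be the affine space of height vectors $b$ that agree with $h^*$ on the centers and satisfy $\lambda^b_{i,a,j}(a)=a^2-j\kappa$ for every pair. Choose $h^0\in H$ with the following two properties.
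\begin{itemize}
\item It is so close to $h^*$ that the exposure inequalities \eqref{eq:exposed} persist, and the points $(s_x,h_x^0)$ for $x$ on any one line remain in strictly convex position.
\item It lies in none of the finitely many affine subspaces $H\cap R_\sigma^\perp$ that differ from $H$.
\end{itemize}
Call $\sigma$ \emph{flat} if $h^0\in R_\sigma^\perp$. By the second property, a flat set has $H\subset R_\sigma^\perp$.

If $\sigma\in T$ has center $\alpha$ and pairs $(i,a_i,j_i)$, then $R_\sigma$ is spanned by the relation $\nu$ given by
\begin{equation}\label{eq:rel}
\nu\cdot b=b_\alpha-\sum_i\lambda^b_{i,a_i,j_i}(a_i).
\end{equation}
Thus every member of $T$ is flat. The next lemma shows that all other flat sets owe their flatness to the centers alone.

\begin{lem}\label{lem:flat}
If $\sigma$ is flat and $\sigma\notin T$, then every relation in $R_\sigma$ is supported on the centers.
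\end{lem}

\begin{proof}
Three indices on one line support a relation, and by strict convexity it is not orthogonal to $h^0$. So $\sigma$ has at most two indices on each line.

Let $\nu\in R_\sigma$, and let $\{x,x'\}$ be any pair $(i,a,j)$. The space $H$ is invariant under adding the vector with entries $s_x-a$ at $x$, $s_{x'}-a$ at $x'$, and zero elsewhere. Hence
\begin{equation}\label{eq:pair}
\nu_x(s_x-a)+\nu_{x'}(s_{x'}-a)=0.
\end{equation}
The numbers $s_x-a$ and $s_{x'}-a$ are positive and distinct. So either $\nu_x=\nu_{x'}=0$, or both coefficients are nonzero and so is their sum. On each line, the support of $\nu$ is therefore empty or a single pair with nonzero coefficient sum.

Let $-\theta$ be the sum of the coefficients of $\nu$ on the centers. The $e_i$-coordinate of the relation shows that the coefficient sum on line $i$ is $\theta$, for every $i$. If $\theta=0$, then $\nu$ is supported on the centers, as required.

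If $\theta\neq0$, then $\sigma$ contains a pair $(i,a_i,j_i)$ on every line, and so it contains exactly one center. By \eqref{eq:pair}, the $i$th pair contributes $\theta(e_i+a_ie_i')$ to the relation. The center must then be $(a_1,\ldots,a_r)$, and
$$0=\nu\cdot h^0=\theta\kappa\Big(J-\sum_ij_i\Big).$$
This puts $\sigma$ in $T$, a contradiction.
\end{proof}

Next we perturb the vectors. Write $L_\sigma^\delta$ for the forms defined by the vectors $v_x+\delta w_x$.

\begin{lem}\label{lem:perturb}
There are vectors $w_x\in\R^{2r}$, any $2r$ of them independent, with the following property. For every $k$-subset $\sigma$ there are an integer $c\geq0$ and a nonzero relation $\nu_\sigma\in R_\sigma$ such that
$$L_\sigma^\delta(b)=\delta^c\big(\nu_\sigma\cdot b+O(\delta)\big)$$
for each fixed $b$. Moreover, $\nu_\sigma\cdot h^0\neq0$ unless $\sigma$ is flat.
\end{lem}

\begin{proof}
Let the matrix $(v_x)_{x\in\sigma}$ have rank $2r-c$. After a change of coordinates of determinant $1$, its last $c$ rows vanish. Factoring $\delta$ out of these rows gives the stated expansion. The coefficient $\nu_\sigma\cdot b$ is the determinant whose rows are the $2r-c$ nonzero rows of $(v_x)_{x\in\sigma}$, the last $c$ rows of $(w_x)_{x\in\sigma}$, and $(b_x)_{x\in\sigma}$.

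This determinant vanishes when $(b_x)_{x\in\sigma}$ lies in the row space of $(v_x)_{x\in\sigma}$, that is, when $b\in R_\sigma^\perp$. Hence $\nu_\sigma\in R_\sigma$. If $b\notin R_\sigma^\perp$, then the rows coming from $v$ and $b$ can be completed to a basis, so $\nu_\sigma\cdot b$ is a nonzero polynomial in the $w_x$. Such a $b$ always exists, and we may take $b=h^0$ when $\sigma$ is not flat. All the requirements are met by choosing the $w_x$ outside the zero sets of finitely many nonzero polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Choose a height vector $u$ that vanishes off the centers, satisfies $|u_\alpha-1|<1/(2r-1)$ at each center, and has $\nu_\sigma\cdot u\neq0$ for every flat $\sigma\notin T$. This is possible by Lemma \ref{lem:flat}. For $\tau\in T$, obtain $u^\tau$ from $u$ by adding $2/(2r-1)$ at both indices of each pair in $\tau$. Put $h=h^0+\rho u$ and $h^\tau=h^0+\rho u^\tau$ for small $\rho>0$. We compare $\nu_\sigma\cdot h$ with $\nu_\sigma\cdot h^\tau$ in three cases.
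\begin{enumerate}
\item If $\sigma$ is not flat, both have the sign of $\nu_\sigma\cdot h^0\neq0$.
\item If $\sigma$ is flat and not in $T$, both equal $\rho\,\nu_\sigma\cdot u\neq0$, because $u$ and $u^\tau$ agree on the centers.
\item If $\sigma\in T$ has center $\alpha$, then $\nu_\sigma$ is a nonzero multiple of the relation \eqref{eq:rel}. That relation takes the value $\rho u_\alpha>0$ at $h$. At $h^\tau$ it takes the value $\rho\big(u_\alpha-2q/(2r-1)\big)$, where $q$ is the number of pairs common to $\sigma$ and $\tau$. This is negative for $q=r$ and positive for $q<r$. The pairs determine the center, so $q=r$ only when $\sigma=\tau$.
\end{enumerate}
By Lemma \ref{lem:perturb}, the vectors $v_x+\delta w_x$ satisfy conditions (2) and (3) of Definition \ref{def:model} for small $\delta>0$. They also satisfy condition (1), since the determinant of any $2r$ of them is a nonzero polynomial in $\delta$. Every $\tau\in T$ is exposed for small $\rho$ and $\delta$, by \eqref{eq:exposed} and the choice of $h^0$.

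The sum of the $e_i$-coordinates is positive on all our vectors. After a linear change of coordinates and positive rescaling, they therefore lie on $\psi(Z)$, which is an affine hyperplane of $\R^{2r}$ missing the origin. Remark \ref{rmk:stable} and \eqref{eq:count} give a model with $n$ vectors on $\psi(Z)$ and $\Omega(n^{r-1+1/r})$ exposed sets.

Apply Lemma \ref{lem:lift} to the queries of the given tree. The hull of $P$ is simplicial because $P$ is nondegenerate. In $P^\tau$, the $d+1$ points indexed by $\tau$ span a facet of the hull. By \eqref{eq:pair}, the relation \eqref{eq:rel} has nonzero coefficients of opposite signs on each of its $r$ pairs. These signs are preserved by small perturbations and positive rescaling. So the unique affine relation among the $d+1$ points has at least $r\geq2$ coefficients of each sign, and none of the points lies in the convex hull of the others. The facet has $d+1$ vertices and is not a simplex. Lemma \ref{lem:adv} completes the proof, since $r-1+1/r=d/2-1+2/d$.
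\end{proof}

\section{Open Problems and Further Reading}

Theorem \ref{thm:hull} narrows the gap for even-dimensional hulls but does not close it. In $\R^4$ our bound is $\Omega(n^{3/2})$, while computing the hull takes $O(n^2)$ time \cite{Ch}. What is the true query complexity? The related problem of counting nonsimplicial facets is discussed by Erickson \cite{Ehull} and by Nevo, Santos, and Wilson \cite{NSW}.

Can the same improvement be made for Delaunay subdivisions in $\R^3$? Our proof of Theorem \ref{thm:hull} uses vectors that do not lie on a sphere. By Lemma \ref{lem:moment}, it would be enough to find a model with $k=5$ on the moment curve that has $\Omega(n^{3/2})$ exposed sets.

Our bounds concern queries on at most $k$ points, and they are not lower bounds for the real RAM. For the problem of finding $k$ numbers with sum zero, the number of inputs per query matters a great deal. Erickson \cite{Elin} proved a bound of $\Omega(n^{\lceil k/2\rceil})$ for linear queries on $k$ numbers, while Kane, Lovett, and Moran \cite{KLM} showed that $O(n\log^2n)$ linear queries on $2k$ numbers suffice. Cardinal and Sharir \cite{CS} give algorithms that beat the exponent $k-1$ for $k\geq4$ when the points lie on fixed polynomial curves. Is there a tree of depth $o(n^{d+1})$ that detects cospherical points using queries on $d+3$ points?

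\end{document}
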